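\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\cL}{\mathcal L}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Minimum Weight Perfect Matching\\ via Logarithmically Many Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Edmonds' Linear Program (LP) for minimum weight perfect matching has exponentially many blossom inequalities, and auxiliary variables cannot make it small. Cutting-plane methods and Blossom Belief Propagation avoid this by solving a sequence of small LPs, but their known bounds on the length of the sequence are polynomial in the number $n$ of vertices. We give an algorithm, Join-LP, which needs only $O(\log(nW))$ LPs when the weights are integers between $0$ and $W$. Each LP imposes a subfamily of the blossom inequalities, has a flow formulation of polynomial size, and is chosen from the earlier LP solutions without reading the weights. We also prove that this is optimal among schemes of that kind. For polynomially bounded weights and LPs of size $n^a$, where $7\le a\le n^{1/5}$, the best possible number of LPs is $\Theta(\log n/\log a)$. The auxiliary variables are essential: if each LP lists polynomially many blossom inequalities explicitly, then $\Omega(n/\log n)$ LPs are needed.
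\end{abstract}

\section{Introduction}

Inference in graphical models is closely tied to Linear Programming (LP). For matching and several related problems, max-product Belief Propagation (BP) finds the optimum when a natural LP relaxation has a unique solution and that solution is integral \cite{BBCZ,SMW,PS}. When the relaxation has an integrality gap, one tightens it and solves again. These rounds must be performed one after another, so their number is a basic measure of how sequential the method is.

Minimum weight perfect matching is the standard test of this approach. Edmonds' blossom inequalities \cite{Edm} close the gap, but Rothvoss \cite{Rot} proved that every extended formulation of the resulting polytope has size $2^{\Omega(n)}$. Thus one small LP cannot serve for all weights. Cutting-plane methods add blossom inequalities as they are violated \cite{PR,GH}, and Chandrasekaran, V\'egh and Vempala \cite{CVV} gave one that ends after $O(n\log n)$ rounds. Barahona \cite{Bar} and Ventura and Eisenbrand \cite{VE} reduced the problem to polynomially many compact LPs with auxiliary variables. Ahn, Park, Chertkov and Shin \cite{APCS} also sought a sequence of small LPs that removes the gap step by step. Their Blossom-LP uses $O(n^2)$ LPs, each simple enough to be solved by BP. In this paper we ask how short such a sequence can be.

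\paragraph{Contribution.}
We consider schemes that choose a family of blossom inequalities in each round and learn about the weights only through the solutions of the resulting LPs. For polynomially bounded weights we determine the number of rounds they need up to a constant factor.

Our algorithm, Join-LP, reaches a tight relaxation after $O(\log(nW))$ LPs of polynomial size. With LPs of size $n^a$ the number falls to $O(1+\log(nW)/\log a)$. In particular, for polynomial weights and any fixed $\gamma>0$, a constant number of LPs of size $2^{n^\gamma}$ is enough, in contrast with Rothvoss's bound for one LP. In the other direction, every scheme with LPs of size $n^a$ needs $\Omega(\log n/\log a)$ rounds, even for weights in $\{0,1\}$ and whatever auxiliary variables it uses. A scheme that lists polynomially many inequalities explicitly needs $\Omega(n/\log n)$ rounds.

Join-LP maintains a reference point that satisfies all blossom inequalities. It imposes every inequality that is nearly tight at this point, solves the LP, and moves the point a constant fraction of the way to the solution. There may be exponentially many nearly tight inequalities. However, each of their cuts is crossed exactly once by some member of a short list of joins, and all cuts crossed once by a join can be imposed with flows.

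Several ingredients come from earlier work. Moving a feasible point toward the optimum of a relaxation is the in-out idea of Ben-Ameur and Neto \cite{BN}. Compact descriptions of the inequalities tight at one matching or one join appear in \cite{VE,WW}. Obtaining a convex decomposition from an approximation algorithm is due to Carr and Vempala \cite{CV}, and we compute ours by the method of Garg and K\"onemann \cite{GK}. Our logarithmic lower bound rests on Sinha's refinement \cite{Sin} of Rothvoss's theorem.

The results concern the number of LPs and do not improve running times. Our LPs are larger than those of Blossom-LP, and we do not show that plain max-product solves them. Nor do we place general matching in NC, as has recently been done for bipartite matching \cite{CGGRT,KS}.

\paragraph{Organization.}
Section~\ref{sec:pre} fixes the model and states the known results that we use. Section~\ref{sec:main} presents Join-LP and the lower bounds. The two main theorems are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and the remaining proofs are in the appendix.

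\section{Preliminaries}\label{sec:pre}

\subsection{Minimum weight perfect matching}

Let $G=(V,E)$ be a simple graph that has a perfect matching, with $n\ge4$ vertices, $m$ edges and weights $w\in\{0,1,\dots,W\}^E$. Let $\OPT$ be the minimum weight of a perfect matching. For $S\subseteq V$, let $\delta(S)$ and $E(S)$ be the sets of edges with exactly one end and with both ends in $S$. We write $x(F)=\sum_{e\in F}x_e$, and $\one_F$ for the indicator vector of $F$. A vertex set is \emph{odd} if its cardinality is odd. For a family $\cL$ of odd sets, consider the relaxation
\begin{equation}\label{lp}
\begin{aligned}
\text{minimize}\quad & w\cdot x\\
\text{subject to}\quad & x(\delta(v))=1\quad\forall v\in V,\qquad x(\delta(S))\ge1\quad\forall S\in\cL,\qquad x\ge0 .
\end{aligned}
\end{equation}
Its feasible region is denoted by $Q(\cL)$. Its value is at most $\OPT$, and we call it \emph{tight} if the value equals $\OPT$.

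Edmonds \cite{Edm} proved that $Q(\cL)$ is the convex hull of the perfect matchings when $\cL$ contains all odd sets. He also proved that the convex hull of all matchings is described by $x\ge0$, $x(\delta(v))\le1$ for $v\in V$, and $x(E(S))\le(|S|-1)/2$ for odd $S$.

\subsection{Background on joins}

A \emph{join} is a set $F\subseteq E$ in which every vertex has odd degree. Summing degrees gives
\begin{equation}\label{eq:parity}
|F\cap\delta(S)|\equiv|S|\pmod 2\qquad\text{for all }S\subseteq V .
\end{equation}
A join has at least $n/2$ edges, with equality exactly when it is a perfect matching. Let
\[
D=\{x\in\mathbb R^E_{\ge0}:\ x(\delta(S))\ge1\text{ for every odd }S\}.
\]

\begin{theorem}[Edmonds and Johnson \cite{EJ}]\label{thm:ej}
Every point of $D$ is the sum of a convex combination of indicator vectors of joins and a nonnegative vector.
\end{theorem}

\begin{theorem}[Goemans and Williamson \cite{GW}]\label{thm:gw}
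Given rational lengths $\ell\ge0$, one can compute in polynomial time an acyclic join $F$ such that $\ell(F)\le2\,\ell\cdot x$ for every $x\in D$.
\end{theorem}

The algorithm of Theorem~\ref{thm:gw} grows a forest greedily and then prunes it. It solves no matching problem. Theorem~\ref{thm:ej} is used only in our analysis.

\subsection{Sequential LP schemes}

The \emph{size} of a polytope is the least number of inequalities in a linear system, possibly with auxiliary variables and equations, that projects onto it. Adding equations or projecting does not increase the size, and the size of an intersection is at most the sum of the sizes. The size of LP~\eqref{lp} is the size of $Q(\cL)$.

\begin{definition}\label{def:scheme}
A \emph{scheme} knows $G$ but not $w$. In round $t=1,2,\dots$ it chooses a family $\cL_t$ of odd sets and receives an arbitrary optimal solution $y_t\in\mathbb R^E$ of LP~\eqref{lp} with $\cL=\cL_t$. The choice may depend on $y_1,\dots,y_{t-1}$ and on random bits, with no limit on computation.
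\end{definition}

This describes any method that selects its cuts from the primal solutions, such as that of \cite{PR}. It does not describe the algorithms of \cite{CVV,APCS}, which also use weights or dual variables. Some restriction is needed for a lower bound, since a scheme that reads $w$ could solve the problem on the side. We will use the following theorem.

\begin{theorem}[Sinha \cite{Sin}]\label{thm:sinha}
There is a constant $0<\alpha<1$ with the following property. Let $P_q$ be the convex hull of all matchings of the complete graph $K_q$, and let $2/q\le\varepsilon\le1$. Then every polytope $K$ with $P_q\subseteq K\subseteq(1+\varepsilon)P_q$ has size at least $\binom{q}{\lfloor\alpha/\varepsilon\rfloor}$.
\end{theorem}

\section{Main result: Join-LP}\label{sec:main}

We describe the algorithm in Section~\ref{sec:alg} and state its optimality in Section~\ref{sec:opt}.

\subsection{Join-LP algorithm}\label{sec:alg}

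The algorithm has an odd parameter $j\ge1$, and the basic case is $j=1$. For a join $F$, put
\[
\cL_j(F)=\{S\text{ odd}:\ |F\cap\delta(S)|\le j\},\qquad\text{and let}\quad \rho=\frac{5}{2(j+2)}\le\frac56 .
\]
The joins are supplied by the following lemma, proved in Appendix~\ref{app:pack}.

\begin{lemma}\label{lem:pack}
Given a rational $x\in D$ with positive coordinates, one can compute in polynomial time acyclic joins $F_1,\dots,F_r$, with $r=O(m\log m)$, and numbers $\lambda_i\ge0$ with $\sum_i\lambda_i=1$, such that $\sum_i\lambda_i\one_{F_i}\le\frac52x$.
\end{lemma}

Start from the reference point $x_0=\one_E$ and perform the following steps for $t=1,2,\dots$.

\medskip
\noindent\textbf{Join-LP algorithm}
\smallskip\hrule
\paragraph{A. Choosing the inequalities.}
Apply Lemma~\ref{lem:pack} to $x_{t-1}$, and set $\cL_t=\cL_j(F_1)\cup\dots\cup\cL_j(F_r)$.

\paragraph{B. Solving the LP.}
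Obtain an optimal solution $y_t$ of LP~\eqref{lp} with $\cL=\cL_t$. If $y_t$ is integral, output it and stop.

\paragraph{C. Moving the reference point.}
Set $x_t=\rho\,x_{t-1}+(1-\rho)\,y_t$.
\medskip\hrule\medskip

An integral $y_t$ is a minimum weight perfect matching, because the LP is a relaxation. Our first main result bounds the number of rounds.

\begin{theorem}\label{thm:upper}
Every LP of Join-LP has an explicit flow formulation of size $O((2n)^jm^2\log m)$. The algorithm reaches a tight LP within
\[
T=\left\lfloor\frac{\log\big(5m^2(nW+1)\big)}{\log(1/\rho)}\right\rfloor+2
\]
rounds. If the minimum weight perfect matching is unique, the algorithm outputs it within $T$ rounds.
\end{theorem}

For $j=1$ this gives $O(\log(nW))$ LPs of polynomial size. As in \cite{APCS}, uniqueness can be arranged by random noise. Replace $w_e$ by $(nm+1)w_e+r_e$, where the $r_e$ are independent and uniform in $\{1,\dots,2m\}$. Every new optimum is an old optimum, and the new optimum is unique with probability at least $1/2$ by the isolation lemma \cite{MVV}. The bound remains $O(\log(nW))$.

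\subsection{Optimality of Join-LP}\label{sec:opt}

Our second main result holds for all families of blossom inequalities and all ways of writing them with auxiliary variables.

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that the following holds for all large even $n$ and all $1\le a\le n^{1/5}$. For every scheme on $K_n$ whose LPs have size at most $n^a$, there are weights in $\{0,1\}$ with $\OPT=1$ and a choice of optimal solutions such that, with probability at least $1/2$, the first
\[
\left\lfloor\frac{\log n}{2\log(Ca)}\right\rfloor-1
\]
LPs all have value $0$.
\end{theorem}

\begin{corollary}
Let $n$ be large, $1\le W\le n^{O(1)}$ and $7\le a\le n^{1/5}$. Among schemes with LPs of size at most $n^a$, the least worst-case number of rounds needed to reach a tight LP is $\Theta(\log n/\log a)$.
\end{corollary}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:lower}, since at least one round is always needed. For the upper bound, take the largest odd $j$ with $2j+5\le a$. The size in Theorem~\ref{thm:upper} is at most $n^{2j+5}$ for large $n$. Moreover $1/\rho\ge\max\{6/5,(a-5)/5\}$, so $\log(1/\rho)=\Omega(\log a)$.
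\end{proof}

The families $\cL_t$ of Join-LP may be exponentially large, although their formulations are small. The next theorem, proved in Appendix~\ref{app:explicit}, shows that short explicit lists cannot replace them.

\begin{theorem}\label{thm:explicit}
For every scheme on $K_n$ with $|\cL_t|\le N$ in each round, there are weights in $\{0,1\}$ with $\OPT=1$ and a choice of optimal solutions such that, with probability at least $1/2$, the first $\big\lfloor (n-2)/(4\lceil\log_2(n^2N)\rceil)\big\rfloor$ LPs all have value $0$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We first bound the size of the LPs. Since $r=O(m\log m)$, it suffices to treat one join.

\begin{lemma}\label{lem:flow}
Let $F$ be an acyclic join. For $x\ge0$, the inequalities $x(\delta(S))\ge1$ with $S\in\cL_j(F)$ are equivalent to the feasibility of at most $2(2n)^j$ flow problems, each with $O(m)$ variables and constraints.
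\end{lemma}

\begin{proof}
Choose a set $J\subseteq F$ of odd cardinality at most $j$, and choose one end of each edge of $J$. Let $A$ be the set of chosen ends and $B$ the set of opposite ends. Discard the choice if $A\cap B\ne\emptyset$. As $|F|<n$, there are at most $\sum_{i\le j}(2n)^i\le2(2n)^j$ choices. For each choice, require a flow of value $1$ from $A$ to $B$, where the edges of $F\setminus J$ have capacity $1$ and every other edge $e$ has capacity $x_e$.

A cut that contains an edge of $F\setminus J$ has capacity at least $1$. By the max-flow min-cut theorem, the flow therefore exists if and only if $x(\delta(S))\ge1$ for every $S$ with $A\subseteq S\subseteq V\setminus B$ and $F\cap\delta(S)=J$. Each such $S$ is odd by \eqref{eq:parity}, so it belongs to $\cL_j(F)$. Conversely, each $S\in\cL_j(F)$ arises in this way from $J=F\cap\delta(S)$ by choosing the ends in $S$.
\end{proof}

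Next we show that the reference point satisfies all blossom inequalities, including those that were not imposed. In particular, Step A is always well defined.

\begin{lemma}\label{lem:invariant}
Every $x_t$ lies in $D$ and has positive coordinates.
\end{lemma}

\begin{proof}
Positivity follows from $x_t\ge\rho^t\one_E$. Every odd cut is nonempty because $G$ has a perfect matching, so $x_0\in D$. Suppose that $x_{t-1}\in D$, and let $S$ be odd.

If $S\in\cL_t$, then $x_{t-1}$ and $y_t$ both satisfy the inequality of $S$, and so does $x_t$. If $S\notin\cL_t$, then each $F_i$ has more than $j$ edges in $\delta(S)$, and hence at least $j+2$ by \eqref{eq:parity}. Therefore
\begin{equation}\label{eq:slack}
x_{t-1}(\delta(S))\ \ge\ \frac25\sum_i\lambda_i\,|F_i\cap\delta(S)|\ \ge\ \frac{2(j+2)}5\ =\ \frac1\rho\qquad\text{for every odd }S\notin\cL_t .
\end{equation}
Since $y_t\ge0$, we obtain $x_t(\delta(S))\ge\rho\,x_{t-1}(\delta(S))\ge1$.
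\end{proof}

The reference point is thus feasible, and up to a vanishing term it is an average of points of weight at most $\OPT$. This forces it close to the optimal face.

\begin{lemma}\label{lem:close}
Write $x_t=\sum_F\mu_F\one_F+z$ as in Theorem~\ref{thm:ej}. Let $\mu$ be the sum of $\mu_F$ over the joins $F$ that are not minimum weight perfect matchings. Then $\mu+z(E)\le\rho^tm(nW+1)$.
\end{lemma}

\begin{proof}
Put $b=nW/2+1$, $c_e=w_e+b$ and $c^*=\OPT+bn/2$. Then $1\le c_e\le nW+1$.

A minimum weight perfect matching has $c$-cost $c^*$. Any other perfect matching has $c$-cost at least $c^*+1$, because the weights are integers. Any other join has at least $n/2+1$ edges, so its $c$-cost is at least $bn/2+b\ge c^*+1$. Hence
\[
c\cdot x_t\ \ge\ c^*+\mu+z(E).
\]
On the other hand, $y_s(E)=n/2$ and $w\cdot y_s\le\OPT$, so $c\cdot y_s\le c^*$ for every $s$. Step C gives
\[
x_t=\rho^t\one_E+\sum_{s=1}^t(1-\rho)\rho^{t-s}y_s ,
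\]
and the coefficients of the $y_s$ sum to less than $1$. Thus $c\cdot x_t\le c^*+\rho^tm(nW+1)$. Comparing the two bounds proves the lemma.
\end{proof}

We can now finish the proof. If the algorithm stops before round $T$, its last LP is tight and its output is optimal. So suppose that it reaches round $T$. Let $\mathcal A$ be the family of odd sets whose cut contains exactly one edge of every minimum weight perfect matching. Apply Lemma~\ref{lem:close} to $x_{T-1}$. For $S\in\mathcal A$, the choice of $T$ gives
\[
x_{T-1}(\delta(S))\ \le\ 1+m\mu+z(E)\ \le\ 1+\rho^{T-1}m^2(nW+1)\ <\ \frac65\ \le\ \frac1\rho .
\]
By \eqref{eq:slack}, this implies $\mathcal A\subseteq\cL_T$.

Take an optimal dual solution of LP~\eqref{lp} with all odd sets. Its value is $\OPT$. By complementary slackness, every odd set with a positive multiplier lies in $\mathcal A$. So it is also a feasible dual solution in round $T$, and the LP of that round is tight.

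Finally, suppose that the optimal matching $M^*$ is unique and that $y_T\ne\one_{M^*}$. For small $\varepsilon>0$, the point $\one_{M^*}+\varepsilon(y_T-\one_{M^*})$ satisfies every blossom inequality. Indeed, those of $\mathcal A$ hold at both ends of the segment, and the others are strict at $\one_{M^*}$. By Edmonds' theorem this point is a convex combination of perfect matchings. It has weight $\OPT$ and differs from $\one_{M^*}$, which contradicts uniqueness. Hence $y_T=\one_{M^*}$, and Theorem~\ref{thm:upper} is proved. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The weights will be $1$ on a hidden odd cut and $0$ elsewhere. Each answer joins the vertices that are still active into odd cycles of length $k$, and this reduces their number only by a factor of $k$. We must show that a small LP is unlikely to exclude such an answer.

Put $\beta=\alpha/10$, where $\alpha$ is the constant of Theorem~\ref{thm:sinha}. Say that $Q(\cL)$ \emph{enforces} an odd set $S$ if all its points satisfy $x(\delta(S))\ge1$. The following lemma is proved in Appendix~\ref{app:few}.

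\begin{lemma}\label{lem:few}
Let $p\ge20$ be even, and let $Q(\cL)$ be a relaxation on $K_p$ of size at most $N$. For every odd $s$ with $5/\alpha\le s\le p/2$, the fraction of $s$-element sets that it enforces is at most $2pN(p/s)^{-\beta s}$.
\end{lemma}

Let $k$ be an odd divisor of $p$. A \emph{random $k$-cycle cover} of $K_p$ is obtained by ordering the vertices uniformly at random, cutting the order into blocks of length $k$, and closing each block into a cycle. Its vector has value $1/2$ on the cycles and $0$ elsewhere.

\begin{lemma}\label{lem:cover}
In the setting of Lemma~\ref{lem:few}, suppose that $6/\beta\le k\le\sqrt p$. Then the vector $y$ of a random $k$-cycle cover lies outside $Q(\cL)$ with probability at most $2p^2Np^{-\beta k/4}$.
\end{lemma}

\begin{proof}
The vector $y$ satisfies the degree equations, and $y(\delta(S))\ge1$ whenever $S$ splits a cycle. So if $y\notin Q(\cL)$, some enforced set is the union of an odd number $i$ of the cycles. A set and its complement have the same cut, so we may assume that $s=ik\le p/2$.

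Put $u=p/s\ge2$. There are $\binom{p/k}{i}\le(eu)^i\le u^{3i}$ ways to choose $i$ block positions, and for each choice the union of the blocks is a uniformly random $s$-set. By Lemma~\ref{lem:few} and $3i\le\beta s/2$, the probability that one of these unions is enforced is at most
\[
2pN\,u^{3i-\beta s}\ \le\ 2pN\,(p/s)^{-\beta s/2}.
\]
The function $s\ln(p/s)$ is concave. It is at least $(k/2)\ln p$ at $s=k$ because $k\le\sqrt p$, and at $s=p/2$ because also $\log_2p\le\sqrt p$. Hence $(p/s)^s\ge p^{k/2}$ for all $k\le s\le p/2$. Summing over the fewer than $p$ values of $i$ proves the lemma.
\end{proof}

Let $k$ be the least odd integer with $k\ge8(a+4)/\beta$. Then $k\le Ca$ for an absolute constant $C$, and $k\le n^{1/4}$ for large $n$. Put $H=\lfloor\log_k(n/2)\rfloor$. We construct the answers at random, independently of the scheme.

Fix a set $R_1$ of $2k^H$ vertices, called roots, and a perfect matching $M_1$ of the other vertices. Each root has a territory, which initially consists of the root alone. For $t=1,\dots,H$, do the following.
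\begin{itemize}
\item[(a)] Draw a random $k$-cycle cover of $R_t$. Let $y_t$ be $1/2$ on its cycles, $1$ on $M_t$ and $0$ elsewhere.
\item[(b)] From each cycle, put the vertex with the least label into $R_{t+1}$. Its new territory is the union of the territories of the vertices of the cycle.
\item[(c)] Match the other $k-1$ vertices of each cycle along the cycle, and add these edges to $M_t$ to form $M_{t+1}$.
\end{itemize}
Two roots remain at the end. Let $S^*$ be the territory of one of them, and put $w=\one_{\delta(S^*)}$. Since $|S^*|=k^H$ is odd and the graph is complete, $\OPT=1$. Every edge used by some $y_t$ lies inside one final territory or outside both, so $w\cdot y_t=0$. Thus, whenever $y_t\in Q(\cL_t)$, it is an optimal solution and the LP has value $0$.

Let $t\le\frac12\log_kn-1$. Since $H>\log_kn-2$ and $\log_kn\ge4$, we have $t\le H$ and
\[
p:=|R_t|=2k^{H-t+1}\ge\sqrt n\ge k^2 .
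\]
Condition on the random bits of the scheme and on $y_1,\dots,y_{t-1}$, and suppose that these were feasible and were returned as the answers. Then $R_t$, $M_t$ and $\cL_t$ are fixed, while the cover in round $t$ is still uniformly random.

Add to $Q(\cL_t)$ the equations $x_e=1$ for $e\in M_t$. The inequality of a set whose cut meets $M_t$ becomes redundant. The inequality of any other $S\in\cL_t$ becomes that of the odd set $S\cap R_t$. We therefore obtain a relaxation of the form $Q(\cL')$ on the complete graph on $R_t$, of size at most $n^a$. By Lemma~\ref{lem:cover}, the conditional probability that $y_t\notin Q(\cL_t)$ is at most
\[
2p^2n^ap^{-\beta k/4}\ \le\ 2n^{a+2-\beta k/8}\ \le\ 2n^{-2}.
\]
So with probability at least $1-2/n$, all LPs in the first $\lfloor\frac12\log_kn\rfloor-1$ rounds have value $0$. By averaging, some fixed outcome of the construction achieves this probability over the random bits of the scheme alone. As $k\le Ca$, Theorem~\ref{thm:lower} follows. \qed

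\section{Conclusion}

For polynomially bounded weights, a scheme with polynomial-size LPs needs $\Theta(\log n)$ rounds to close the integrality gap of perfect matching, and larger LPs reduce this number at the rate we have determined. Two questions remain. We do not know whether the dependence on $\log W$ is necessary for very large weights. We also do not know whether logarithmically many rounds can be achieved with LPs as simple as those of Blossom-LP, on which max-product BP converges.

\appendix

\section{Proof of Lemma~\ref{lem:pack}}\label{app:pack}

Start with loads $u_e=0$ and lengths $\ell_e=1/x_e$. While $\max_eu_e/x_e<100\ln m$, compute a join $F$ for the current lengths by Theorem~\ref{thm:gw}. Give it the coefficient $\theta=\min_{e\in F}x_e$, and for each $e\in F$ update
\[
u_e\leftarrow u_e+\theta,\qquad \ell_e\leftarrow\ell_e\Big(1+\frac{\theta}{10\,x_e}\Big).
\]
Each iteration raises some ratio $u_e/x_e$ by $1$, so there are at most $100\,m\ln m+1$ iterations.

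The quantity $\Phi=\ell\cdot x$ starts at $m$. Since $x\in D$, an iteration increases it by $\theta\,\ell(F)/10\le\theta\,\Phi/5$. If $\Lambda$ is the sum of all the coefficients, then at the end $\Phi\le me^{\Lambda/5}$.

We have $1+s/10\ge1.1^s$ for $0\le s\le1$, and so $\ell_ex_e\ge1.1^{u_e/x_e}$ throughout. Let $\kappa\ge100\ln m$ be the final value of $\max_eu_e/x_e$. Then
\[
0.09\,\kappa\ \le\ \kappa\ln1.1\ \le\ \ln\Phi\ \le\ \ln m+\Lambda/5\ \le\ 0.01\,\kappa+\Lambda/5 .
\]
Thus $\kappa\le\frac52\Lambda$, that is, $u/\Lambda\le\frac52x$. Dividing the coefficients by $\Lambda$ gives the numbers $\lambda_i$. \qed

\section{Proof of Lemma~\ref{lem:few}}\label{app:few}

Let $f>0$ be the fraction of enforced $s$-sets. We first make all $s$-sets enforced by a standard symmetrization. Intersect $\lceil p/f\rceil$ copies of $Q(\cL)$ under independent uniformly random permutations of the vertices. A given $s$-set is enforced by no copy with probability at most $e^{-p}$, and there are fewer than $2^p$ such sets. So some intersection $Q^*$ satisfies $x(\delta(S))\ge1$ for every $s$-set $S$. It contains all perfect matchings, satisfies the degree equations, and has size at most $2pN/f$.

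Choose a set $U$ of $q=\lfloor p/4\rfloor\ge p/5$ vertices and a matching $Z$ of $(s-1)/2$ edges disjoint from $U$. Add to $Q^*$ the equations $x_e=1$ for $e\in Z$, and let $K$ be the projection onto the coordinates $E(U)$. We claim that
\[
P_q\subseteq K\subseteq(1+5/s)\,P_q .
\]
At least $q$ vertices lie outside $U$ and $Z$. Hence every matching inside $U$ extends to a perfect matching that contains $Z$ and has no further edge inside $U$. This proves the first inclusion.

For the second, take $x\in Q^*$ with $x_e=1$ on $Z$, and let $S\subseteq U$ be odd. The degree equations give $2x(E(S))=|S|-x(\delta(S))$. If $|S|\le s$, adding the ends of $(s-|S|)/2$ edges of $Z$ turns $S$ into an $s$-set with the same cut value. So $x(\delta(S))\ge1$ and $x(E(S))\le(|S|-1)/2$. If $|S|>s$, then
\[
x(E(S))\le\frac{|S|}2\le\Big(1+\frac5s\Big)\frac{|S|-1}2 .
\]
The projection of $x$ is also nonnegative and has degrees at most $1$. The inclusion now follows from Edmonds' description of $P_q$.

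Since $2/q\le10/p\le5/s\le1$, Theorem~\ref{thm:sinha} applies with $\varepsilon=5/s$. Put $h=\lfloor\alpha s/5\rfloor$. As $\alpha s/5\ge1$, we have $\beta s\le h\le s/5$. Therefore
\[
\frac{2pN}{f}\ \ge\ \binom qh\ \ge\ \Big(\frac qh\Big)^h\ \ge\ \Big(\frac ps\Big)^{\beta s},
\]
which is the required bound on $f$. \qed

\section{Proof of Theorem~\ref{thm:explicit}}\label{app:explicit}

Put $k=\lceil\log_2(n^2N)\rceil$ and $T=\lfloor(n-2)/(4k)\rfloor$. Fix two vertices $u,v$, a perfect matching $M$ of the other vertices, and disjoint groups $\Gamma_1,\dots,\Gamma_T\subseteq M$ of $2k$ edges each. Split each group independently and uniformly at random into a $u$-half and a $v$-half, each of $k$ edges. Let $S^*$ consist of $u$ and the vertices of all the $u$-halves, and put $w=\one_{\delta(S^*)}$. The set $S^*$ is odd, so $\OPT=1$.

Define $y_t$ as follows. It is $1/2$ on a cycle through $u$ and the $2k$ vertices of the $u$-half of $\Gamma_t$, and on a cycle through $v$ and the $2k$ vertices of the $v$-half. It is $1$ on $M\setminus\Gamma_t$ and $0$ elsewhere. Then $y_t$ satisfies the degree equations and has weight $0$, so it is optimal whenever it is feasible.

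Suppose that the answers so far were $y_1,\dots,y_{t-1}$. Then $\cL_t$ is independent of the split of $\Gamma_t$. If $y_t$ violates the inequality of an odd set $S$, then $S$ is a union of components of the support of $y_t$ and contains exactly one of the two cycles. So the $u$-half must consist of exactly those edges of $\Gamma_t$ that lie on the same side of the cut $\delta(S)$ as $u$. For a fixed $S$ this has probability at most $\binom{2k}{k}^{-1}\le2^{-k}$.

By the union bound, all $T$ answers are feasible with probability at least $1-TN2^{-k}\ge1-1/n$. Fixing the splits by averaging completes the proof. \qed

\end{document}
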